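\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\gra}{\mathrm{Gr}^+_2(TS^4)}

\begin{document}

\title[Associatives in a singular orbit of the Berger space]{Associative submanifolds in a singular orbit of the Berger space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Madnick proved that the Berger space $\SO(5)/\SO(3)$ contains compact ruled associative $3$-folds of infinitely many topological types, immersed and generically one-to-one. We give a short, elementary proof that takes place in a single orbit of $\SO(4)$. This orbit is double covered by a circle bundle over $\CP^1\times\CP^1$, and Schur's lemma shows that the part of the bundle lying over any complex curve is associative. Explicit hyperelliptic curves then give examples over surfaces of every genus.

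The same argument yields infinitely many topological types of embedded examples, and it applies to every $\SO(4)$-invariant $\G_2$-structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\SO(3)$ act irreducibly on $\R^5$. The resulting quotient
\begin{equation*}
B=\SO(5)/\SO(3)
\end{equation*}
is the \emph{Berger space}, named for its appearance in \cite{Berger}. It has an $\SO(5)$-invariant nearly parallel $\G_2$-structure $\varphi$, and Bryant \cite{Bry87} showed that its metric cone has holonomy $\mathrm{Spin}(7)$. An oriented $3$-fold $N$ in $B$ is \emph{associative} when $\varphi|_N=\mathrm{vol}_N$. The cone over such a $3$-fold is Cayley, so compact associatives describe possible conical singularities of Cayley $4$-folds.

Lotay \cite{Lotay} and Kawai \cite{Kawai} constructed associatives in the round and squashed $7$-spheres, respectively. For the Berger space the basic reference is the work of Ball and Madnick \cite{BM}. They singled out a family of closed geodesics, the \emph{$\C$-curves}, and called an associative \emph{ruled} if these curves foliate it. Their main theorem says that compact ruled associatives, immersed and generically one-to-one, occur in infinitely many topological types. Their examples fibre in circles over surfaces of arbitrary genus.

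The proof in \cite{BM} has several stages. A moving frame calculation relates ruled associatives to pseudo-holomorphic curves for a non-integrable almost complex structure on the $8$-manifold $\gra$. Compact curves come from Bryant's existence theorem for superminimal surfaces in $S^4$ \cite{Bry82}, by way of Xu's results on the nearly K\"ahler $\CP^3$ \cite{Xu}. Finally, one checks that these curves avoid a locus where the ruled $3$-fold fails to be immersed.

\subsection{Results and Methods}

We give a proof that needs none of these stages. Part (1) below gives the theorem of Ball and Madnick, including the statement about the genus. Part (2) shows that self-intersections can be avoided altogether.

\begin{ithm}[\ref{thm:main}]\label{ithm:main}
The Berger space contains two sequences of compact ruled associatives, and within each sequence no two members are homotopy equivalent.
\begin{enumerate}
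\item For each $g\geq 0$, an immersed principal circle bundle over the closed oriented surface of genus $g$. The immersion is one-to-one away from finitely many fibres.
\item For each $k\geq 1$, an embedded circle bundle over the connected sum of $k$ Klein bottles.
\end{enumerate}
\end{ithm}

The idea is to stay inside a $5$-dimensional orbit of $\SO(4)\subset\SO(5)$. A double cover $M$ of this orbit is a circle bundle $q\colon M\to S^2\times S^2$ whose fibres are $\C$-curves. The deck transformation covers the map $\sigma$ that is antipodal on both factors.

\begin{ithm}[\ref{thm:curves}]\label{ithm:curves}
There is an identification $S^2\times S^2=\CP^1\times\CP^1$ under which $q^{-1}(S)\to B$ is a ruled associative immersion for every smooth compact connected complex curve $S$. If $\sigma(S)\neq S$, it is one-to-one away from finitely many fibres. If $\sigma(S)=S$, it double covers an embedded associative.
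\end{ithm}

Theorem \ref{ithm:curves} rests on the fact that the isotropy circle of $M$ has distinct weights on the tangent space of $B$. Theorem \ref{ithm:main} follows by applying it to the curves
\begin{equation*}
w^2=\frac{u^n-a}{2u^n-1},\qquad a\in\{1,2\}.
\end{equation*}
We never need a formula for $\varphi$, only its invariance under $\SO(4)$. Both theorems therefore hold for every $\SO(4)$-invariant $\G_2$-structure on $B$, such as the inhomogeneous nearly parallel one in the recent preprint of Salamon and Singhal \cite{SS}.

\subsection{Relation to earlier work}

The closest work is \cite{BM}, from which we take the definitions and the idea of building associatives as families of $\C$-curves. Our $S^2\times S^2$ is a fibre of $\gra\to S^4$. For the homogeneous $\varphi$, our examples thus fall under the general correspondence of \cite[\S3]{BM}, and the lines $\CP^1\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times\CP^1$ give the two $\mathrm{U}(2)$-homogeneous associatives of \cite[\S4.2]{BM}. The weight decomposition (\ref{eq:weights}) is used in \cite[\S4.1]{BM}. Our observation is that one fibre already contains enough curves, and that on it the correspondence can be seen without calculation. No result of \cite{BM} enters our proofs.

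Circle bundles over complex curves are a familiar source of associatives in Sasakian geometry; see \cite{Lotay,FFKM,BM2}. The $\SO(4)$-action on $B$ has cohomogeneity one and was described by Podest\`a and Verdiani \cite{PV}. The orbit we use is one of its two singular orbits.

\section{Geometry of the Berger space}

\subsection{The Berger space and its $\C$-curves}

As in \cite{BM}, identify $\R^5$ with the harmonic quadratic polynomials in $x,y,z$, using the orthonormal basis
\begin{equation*}
e_1=\tfrac32x^2-\tfrac12(x^2+y^2+z^2),\qquad
e_2+ie_3=\sqrt3\,x(y+iz),\qquad
e_4+ie_5=\tfrac{\sqrt3}{2}(y+iz)^2 .
\end{equation*}
Rotations of $\R^3$ act on these polynomials and form a subgroup $H\cong\SO(3)$ of $\SO(5)$. Then $B=\SO(5)/H$, and we write $o\in B$ for the identity coset.

Let $K\cong\SO(4)$ be the stabiliser of $e_1$ in $\SO(5)$. Let $T\subset K$ be the torus of elements $t(\alpha,\beta)$ that rotate $\mathrm{span}(e_2,e_3)$ through $\alpha$ and $\mathrm{span}(e_4,e_5)$ through $\beta$.

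\begin{definition}[{\cite[\S3]{BM}}]
A \emph{$\C$-curve} is a circle in $B$ of the form $AT\cdot o$ with $A\in\SO(5)$. An immersed $3$-fold in $B$ is \emph{ruled} if it has a foliation whose leaves map onto $\C$-curves.
\end{definition}

The rotations about the $x$-axis form the circle
\begin{equation*}
L=\{t(\theta,2\theta)\mid\theta\in\R\}\subset H,
\end{equation*}
and the half-turn about the $z$-axis acts as $s=\mathrm{diag}(1,1,-1,1,-1)$. A rotation of $\R^3$ fixes $e_1$ exactly when it preserves the $x$-axis. Since $s\notin T$, this gives
\begin{equation}\label{eq:stab}
K\cap H=L\sqcup sL,\qquad T\cap H=L .
\end{equation}

The complex weights of $L$ on $\R^5$ are $0,\pm1,\pm2$. Its weights on $\mathfrak{so}(5)=\Lambda^2\R^5$ are therefore $0,0,\pm1,\pm1,\pm2,\pm3$, and the Lie algebra $\mathfrak h$ accounts for $0,\pm1$. Hence
\begin{equation}\label{eq:weights}
T_oB=\mathfrak{so}(5)/\mathfrak h=W_0\oplus W_1\oplus W_2\oplus W_3,
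\end{equation}
where $W_0$ is a line fixed by $L$ and, for $j\geq1$, $W_j$ is a plane that $L$ rotates with speed $j$. These four real $L$-modules are irreducible and pairwise non-isomorphic.

\subsection{Associative submanifolds}\label{ssect:assoc}

From now on $\varphi$ is any $K$-invariant $\G_2$-structure on $B$, for instance the homogeneous nearly parallel one. It determines a $K$-invariant metric and a $K$-invariant cross product, related by $\langle X\times Y,Z\rangle=\varphi(X,Y,Z)$. In each tangent space this is a copy of the cross product of imaginary octonions \cite{HL}. In particular, for a unit vector $V$, the map $X\mapsto V\times X$ kills $V$ and is an orthogonal complex structure on $V^\perp$.

Suppose that a $3$-plane $E$ contains a unit vector $V$ and satisfies $V\times E\subset E$. For a unit vector $X\in E\cap V^\perp$, the triple $(V,X,V\times X)$ is an orthonormal basis of $E$, and $\varphi$ takes the value $1$ on it. An immersed $3$-fold all of whose tangent planes have this property is therefore oriented by $\varphi$, and is associative.

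\subsection{A singular orbit of $\SO(4)$}\label{ssect:orbit}

Define
\begin{equation*}
M=K/L,\qquad f\colon M\to B,\quad f(AL)=A\cdot o .
\end{equation*}
The orbit $K\cdot o$ is an embedded submanifold because $K$ is compact. By (\ref{eq:stab}), $f$ is a double cover of this orbit, with deck transformation $\tau(AL)=AsL$. In particular $f$ is an immersion, and we use $df$ to regard $T_mM$ as a subspace of $T_{f(m)}B$.

Let $\R^4=e_1^\perp$, put $\eta_\pm=e_2\wedge e_3\pm e_4\wedge e_5$, and let $S^2_\pm$ be the sphere through $\eta_\pm$ in the $3$-dimensional space $\Lambda^2_\pm\R^4$. The group $K$ acts transitively on $Q=S^2_+\times S^2_-$ through its quotient $\SO(3)\times\SO(3)$. The stabiliser of $(\eta_+,\eta_-)$ consists of the elements fixing both $e_2\wedge e_3$ and $e_4\wedge e_5$, so it is $T$. Thus
\begin{equation*}
q\colon M\to Q,\qquad q(AL)=(A\eta_+,A\eta_-)
\end{equation*}
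is a $K$-equivariant principal bundle with group $T/L\cong S^1$. By (\ref{eq:stab}), $f$ maps the fibre $AT/L$ diffeomorphically onto the $\C$-curve $AT\cdot o$. Since $s\eta_\pm=-\eta_\pm$, we have
\begin{equation}\label{eq:deck}
q\circ\tau=\sigma\circ q,\qquad\text{where }\ \sigma(\xi_+,\xi_-)=(-\xi_+,-\xi_-).
\end{equation}

Finally, $T_{\eta_\pm}S^2_\pm$ is spanned by the real and imaginary parts of $(e_2+ie_3)\wedge(e_4\pm ie_5)$, so $t(\alpha,\beta)$ rotates it through the angle $\alpha\pm\beta$. As real $L$-modules, then,
\begin{equation}\label{eq:spheres}
T_{\eta_+}S^2_+\cong W_3,\qquad T_{\eta_-}S^2_-\cong W_1 .
\end{equation}

\section{Ruled associative submanifolds}

\subsection{Associatives from complex curves}

The generator of the $T/L$-action on $M$ is $K$-invariant, so it has constant length. Let $V$ be the unit vector field obtained by rescaling it. Orienting the round spheres $S^2_\pm$ makes each of them a copy of $\CP^1$, and so gives $Q$ a $K$-invariant product complex structure $J$.

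\begin{prop}\label{prop:key}
The spheres $S^2_\pm$ can be oriented so that, for all $X\in TM$,
\begin{equation*}
V\times X\in TM\qquad\text{and}\qquad dq(V\times X)=J\,dq(X).
\end{equation*}
\end{prop}

\begin{proof}
Everything is $K$-invariant and $K$ is transitive on $M$, so it suffices to work at the identity coset $m_0$. There $V$ is fixed by $L$, so it spans $W_0$. The map $X\mapsto V\times X$ on $T_oB$ commutes with $L$. By Schur's lemma it preserves each summand of (\ref{eq:weights}), and so it restricts to a complex structure on $W_1$ and on $W_3$.

The surjection $dq\colon T_{m_0}M\to T_{\eta_+}S^2_+\oplus T_{\eta_-}S^2_-$ is $L$-equivariant and has kernel $W_0$. Comparing (\ref{eq:spheres}) with (\ref{eq:weights}), we see that
\begin{equation*}
T_{m_0}M=W_0\oplus W_3\oplus W_1,
\end{equation*}
and that $dq$ carries $W_3$ and $W_1$ isomorphically onto $T_{\eta_+}S^2_+$ and $T_{\eta_-}S^2_-$. This proves the first claim.

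It also shows that cross product with $V$ induces a complex structure on each plane $T_{\eta_\pm}S^2_\pm$. This complex structure commutes with $L$, hence with every rotation of the plane, so it is one of the two quarter-turns. Orient each sphere so that it is the positive quarter-turn.
\end{proof}

We fix these orientations, so that $Q=\CP^1\times\CP^1$. In holomorphic stereographic coordinates $(u,w)$ we have
\begin{equation*}
\sigma(u,w)=(-1/\bar u,\,-1/\bar w).
\end{equation*}
Thus $\sigma$ is antiholomorphic and has no fixed points.

\begin{thm}\label{thm:curves}
Let $S\subset Q$ be a smooth compact connected complex curve, and let $N=q^{-1}(S)$. Then $N$ is a principal circle bundle over $S$, and $f|_N$ is a ruled associative immersion. Moreover:
\begin{enumerate}
\item If $\sigma(S)\neq S$, then $S\cap\sigma(S)$ is finite, and all double points of $f|_N$ lie in the fibres over this set.
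\item If $\sigma(S)=S$, then $f(N)$ is a compact embedded ruled associative, and is a circle bundle over $S/\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $f|_N$ is an immersion because $f$ is, and it is ruled by the fibres of $q$. The tangent plane $T_mN=(dq_m)^{-1}(T_{q(m)}S)$ contains $V$. Since $T_{q(m)}S$ is $J$-invariant, Proposition \ref{prop:key} gives $V\times T_mN\subset T_mN$. By \S\ref{ssect:assoc}, $N$ is associative.

If $m\neq m'$ are points of $N$ with $f(m)=f(m')$, then $m'=\tau(m)$, so $q(m)\in S\cap\sigma(S)$ by (\ref{eq:deck}). As $\sigma$ is antiholomorphic, $\sigma(S)$ is again a smooth compact connected complex curve. Two distinct such curves meet in a finite set, by the identity theorem. This proves (1).

If $\sigma(S)=S$, then $\tau$ preserves $N$. Hence $f(N)\cong N/\tau$ is an embedded submanifold of $K\cdot o\cong M/\tau$, and it inherits the tangent planes and the ruling of $N$. Since $\sigma$ acts freely, $q$ descends to a circle bundle $N/\tau\to S/\sigma$. This proves (2).
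\end{proof}

\subsection{Compact examples}

For $n\geq1$ and $a\in\{1,2\}$, put
\begin{equation*}
R(u)=\frac{u^n-a}{2u^n-1},\qquad S_{n,a}=\{(u,w)\in\CP^1\times\CP^1\mid w^2=R(u)\}.
\end{equation*}

\begin{prop}\label{prop:hyper}
The set $S_{n,a}$ is a smooth compact connected complex curve of genus $n-1$. The involution $\sigma$ does not preserve $S_{n,1}$, and it preserves $S_{n,2}$ when $n$ is even.
\end{prop}

\begin{proof}
The map $R\colon\CP^1\to\CP^1$ has $n$ simple zeros and $n$ simple poles. So the critical values $0,\infty$ of $w\mapsto w^2$ are regular values of $R$, and $S_{n,a}$ is smooth. Projection to $u$ is a double cover of $\CP^1$ branched at exactly these $2n>0$ points. The curve is therefore connected, and has genus $n-1$ by the Riemann--Hurwitz formula.

If $a=1$, then $R(0)=1$ and $R(\infty)=1/2$. Thus $(0,1)$ lies on the curve, while $\sigma(0,1)=(\infty,-1)$ does not. If $a=2$ and $n$ is even, then for $(u,w)$ on the curve,
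\begin{equation*}
R(-1/\bar u)=\frac{1-2\bar u^n}{2-\bar u^n}=1\big/\,\overline{R(u)}=(-1/\bar w)^2 .\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm:main}
Let $N_g=q^{-1}(S_{g+1,1})$ for $g\geq0$, and let $N'_k=f(q^{-1}(S_{2k,2}))$ for $k\geq1$.
\begin{enumerate}
\item $N_g$ is a principal circle bundle over the closed oriented surface of genus $g$. The map $f\colon N_g\to B$ is a ruled associative immersion, one-to-one away from finitely many fibres.
\item $N'_k\subset B$ is a compact embedded ruled associative. It is a circle bundle over the connected sum of $k$ Klein bottles.
\end{enumerate}
No two of the $N_g$ are homotopy equivalent, and neither are any two of the $N'_k$.
\end{thm}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{thm:curves} and Proposition \ref{prop:hyper}. To identify the base in (2), note that $\sigma$ acts freely on $S_{2k,2}$ and reverses orientation. The quotient is therefore non-orientable, with Euler characteristic $2-2k$ and first Betti number $2k-1$.

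For a circle bundle $N\to F$ over a connected surface, abelianising the exact sequence $\mathbb Z\to\pi_1(N)\to\pi_1(F)\to1$ gives $b_1(F)\leq b_1(N)\leq b_1(F)+1$. Hence
\begin{equation*}
b_1(N_g)\in\{2g,\,2g+1\},\qquad b_1(N'_k)\in\{2k-1,\,2k\},
\end{equation*}
and $b_1$ distinguishes the members of each sequence.
\end{proof}

\begin{remark}
In \cite{BM} the $\C$-curves are given orientations. The rulings of $N_g$ are coherently oriented by $V$, so part (1) holds with this convention too. The rulings of $N'_k$ can be coherently oriented only locally, because $\tau$ reverses $V$. The $3$-manifold $N'_k$ itself is oriented by $\varphi$.
\end{remark}

\begin{remark}
The construction in \cite{BM} allows the base to be any compact Riemann surface $S$, and so does ours. Take a non-constant meromorphic function $u$ on $S$ and a regular value $c$ of $u$. By Riemann--Roch, there is a meromorphic function $w$ that is unramified at the ramification points of $u$ and takes distinct finite values on $u^{-1}(c)$. Then $h=(u,w)\colon S\to Q$ is an immersion, birational onto its image. After adding a large constant to $w$, all points of $h(S)$ over $u=c$ and $u=-1/\bar c$ have large or infinite $w$-coordinate, so $\sigma(h(S))\neq h(S)$. The proof of Theorem \ref{thm:curves} now shows that the pulled-back circle bundle $h^*M\to B$ is a ruled associative immersion. Its multiple points lie over the singular points of $h(S)$ and over $h(S)\cap\sigma(h(S))$, hence in finitely many fibres.
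\end{remark}

\end{document}
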